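\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\g{\mathfrak{g}}
\def\A{\mathcal{A}}
\def\cone{\mathcal{C}}
\def\B{\mathcal{B}}
\def\ve{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[Canonical bases and cominuscule parabolic bundles]{Canonical bases and toric degenerations for Cox rings of moduli of cominuscule parabolic bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be simple and simply connected. We consider $G$-bundles on the projective line with arbitrary parabolic structure at two points and cominuscule structure at any number of further points. For every arrangement of distinct points we construct a basis of the Cox ring of the moduli stack. The basis is indexed by the lattice points of a rational polyhedral cone, and multiplication in it is triangular. Hence the Cox ring has a finite Khovanskii basis and degenerates, with the curve held fixed, to a normal Gorenstein affine semigroup algebra which does not depend on the points. The result applies in types $A$, $B$, $C$, $D$, $E_6$ and $E_7$. We also obtain a $K$-Pieri rule in all of these types, which adds one inequality to the tensor product rule of Berenstein and Zelevinsky.
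\end{abstract}

\maketitle

\tableofcontents

\noindent
Keywords: conformal blocks, canonical basis, Khovanskii basis, toric degeneration

\section{Introduction}

The total coordinate ring of a flag variety has a dual canonical basis, indexed by the lattice points of a convex polyhedral cone \cite{Lit,BZ}. Caldero \cite{Cal} showed that, up to lower terms, multiplying basis elements amounts to adding lattice points. This one fact gives polyhedral counting rules and toric degenerations. We prove the same statement for a family of Cox rings which have moduli, namely algebras of conformal blocks on a marked projective line.

Let $G$ be a simple, simply connected complex group of rank $r$, with Borel subgroup $B$ and highest root $\theta$. A node $j$ of the Dynkin diagram is \emph{cominuscule} if $\alpha_j$ has coefficient $1$ in $\theta$. We use the same word for the maximal parabolic subgroup $P$ attached to $j$. The resulting varieties $G/P$ are the Grassmannians, the quadrics, the Lagrangian Grassmannians, the spinor varieties, the Cayley plane and the Freudenthal variety.

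Fix cominuscule nodes $j_1,\ldots,j_n$, with parabolic subgroups $P_1,\ldots,P_n$, and distinct points $z_1,\ldots,z_n\in\C^*$. Let $\mathcal{M}_{\vec z}$ be the stack of $G$-bundles on $\mathbb{P}^1$ with reductions to $B$ at $0$ and $\infty$, and to $P_k$ at $z_k$. A line bundle on $\mathcal{M}_{\vec z}$ is given by weights $\lambda$ at $0$, $s_k\omega_{j_k}$ at $z_k$ and $\nu$ at $\infty$, together with a level $K$. Its sections form the space of conformal blocks $V_{\vec z}(\lambda,\vec s,\nu,K)$, see \cite{LS}. The Cox ring is therefore
\[
V_{\vec z}=\bigoplus_{\lambda,\vec s,\nu,K}V_{\vec z}(\lambda,\vec s,\nu,K).
\]
Put $X=\prod_k G/P_k$ and $N=\dim X$.

\begin{theorem}\label{main}
There are a convex rational polyhedral cone $\cone\subset\R^{n+N+r+1}$ and a linear degree map on $\Sigma=\cone\cap\Z^{n+N+r+1}$, both independent of $\vec z$, such that the following hold for every arrangement $\vec z$ of distinct points.
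\begin{enumerate}
\item The algebra $V_{\vec z}$ has a homogeneous basis $\{\Theta_\sigma\}_{\sigma\in\Sigma}$. In particular $\dim V_{\vec z}(\lambda,\vec s,\nu,K)$ is the number of lattice points in a slice of $\cone$.
\item In the lexicographic order,
\[
\Theta_\sigma\Theta_\tau\in\Theta_{\sigma+\tau}+\Span\{\Theta_\rho\mid\rho<\sigma+\tau\}.
\]
There is a flat multigraded family over $\mathbb{A}^1$ with fiber $\C[\Sigma]$ over $0$ and fiber $V_{\vec z}$ over every other point.
\item The algebras $V_{\vec z}$ and $\C[\Sigma]$ are normal and Gorenstein, with rational singularities.
\end{enumerate}
If $B$ is replaced at $0$ and $\infty$ by any two parabolic subgroups, the same statements hold for a face of $\cone$.
\end{theorem}

Part (2) says that the $\Theta_\sigma$ indexed by the Hilbert basis of $\Sigma$ form a finite Khovanskii basis in the sense of \cite{KM}. Restricting to a ray of degrees, every moduli space of semistable parabolic bundles of this type degenerates to the normal toric variety of a slice of $\cone$. Up to scalars, the $\Theta_\sigma$ are dual to a specialization of Kashiwara's global basis. For $n=1$ they are ordinary dual canonical basis vectors, and the level imposes a single linear inequality on their Lusztig data (Theorem \ref{kpieri}).

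For $G=\mathrm{SL}_2$ these rings were studied by Castravet and Tevelev \cite{CT}, and Sturmfels and Xu \cite{SX} found toric degenerations for generic points. Manon \cite{M2} treated $\mathrm{SL}_m$ with the nodes $1$ and $m-1$, again for generic points, and proved the Gorenstein and Koszul properties. Recently Fei \cite{Fei} constructed a theta basis for the three-point algebra of $\mathrm{SL}_m$ with arbitrary weights. Combined with \cite{M1}, this gives toric degenerations in type $A$ for all parabolic data and all genera. Beyond three points, all of these degenerations move the marked curve to the boundary of its moduli space. Finite generation for an arbitrary fixed curve is known in the classical types by birational geometry \cite{MY,ZZ}.

Theorem \ref{main} goes past these results in two ways. It gives normal toric degenerations outside type $A$, including $E_6$ and $E_7$. It also constructs a basis and a filtration of the algebra $V_{\vec z}$ itself, for any number of points and with no genericity assumption. It does not treat three or more arbitrary weights, and it has no content for $G_2$, $F_4$ and $E_8$, which have no cominuscule node. We make no claim about the Koszul property.

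\subsection{Methods and outline of the paper}

The loop algebra $\g[t,t^{-1}]$ acts by derivations on the total coordinate ring $S$ of $X$, through evaluation at the points $z_k$. Each of its Chevalley generators $f_0,\ldots,f_r$ defines a degree function on $S$, and $V_{\vec z}$ is the Rees algebra of these $r+1$ functions (Proposition \ref{rees}). We need one basis of $S$ adapted to all of them.

Section \ref{semigroups} collects two facts on semigroups. In Section \ref{reps} we show that the canonical basis of $V(s\omega_j)$ is a global basis for the quantum affine algebra. A theorem of Kashiwara then gives a global basis for tensor products, and this basis survives specialization whenever the points are distinct. Section \ref{blocks} translates this into a basis of conformal blocks. In Section \ref{strings} we parametrize the basis by strings along a reduced word for a translation in the affine Weyl group. The modules have level zero and no affine highest weight vector, so it is not automatic that strings separate basis elements. A Vandermonde determinant shows that they do. Convexity then follows from the multiplication in $V_{\vec z}$. The use of strings as valuations follows \cite{Cal,Kav}.

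\section{Piecewise linear semigroups}\label{semigroups}

We call a function on $\R^D$ \emph{piecewise linear} if it is built from $0$ and the coordinates by finitely many sums, differences and maxima. A map is piecewise linear if its components are.

\begin{lemma}\label{convex}
Let $\cone\subset\R^D$ be defined by finitely many weak inequalities between piecewise linear functions. If $\cone\cap\Z^D$ is closed under addition, then $\cone$ is a convex rational polyhedral cone.
\end{lemma}

\begin{proof}
The set $\cone$ is a finite union of rational polyhedral cones, so it is closed and its rational points are dense. Clearing denominators shows that the sum of two rational points of $\cone$ lies in $\cone$. Hence $\cone$ is closed under addition, and it is generated by the generators of its finitely many pieces.
\end{proof}

\begin{proposition}\label{degen}
Let $\Sigma$ be the semigroup of lattice points in a convex rational polyhedral cone, with a linear multigrading which refines a positive grading. Let $R$ be a multigraded algebra with a homogeneous basis $\{\Theta_\sigma\}_{\sigma\in\Sigma}$ satisfying the product formula of Theorem \ref{main}(2). Then $R$ is finitely generated, degenerates flatly to $\C[\Sigma]$ over $\mathbb{A}^1$, and has rational singularities. If $R$ is factorial, then $R$ and $\C[\Sigma]$ are Gorenstein.
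\end{proposition}

\begin{proof}
Graded pieces are finite dimensional, so induction on the order shows that the Hilbert basis indexes generators of $R$. The flat family is the Rees construction of \cite{Cal} and \cite{AB}. Normal toric singularities are rational, and rationality passes to $R$ by \cite{El}. In particular $R$ is Cohen--Macaulay. A factorial Cohen--Macaulay algebra of finite type is Gorenstein \cite[Corollary 3.3.19]{BH}. Among graded Cohen--Macaulay domains the Gorenstein property depends only on the Hilbert series \cite{St}, so it holds for $\C[\Sigma]$ as well.
\end{proof}

\section{Representation theory and the cominuscule modules}\label{reps}

Let $I=\{1,\ldots,r\}$ and $\hat I=I\cup\{0\}$. The loop algebra is generated by $e_i,f_i$ for $i\in I$, together with $e_0=f_\theta\otimes t$ and $f_0=e_\theta\otimes t^{-1}$. On level zero weights $\alpha_0$ acts as $-\theta$. Let $U$ be the corresponding quantum affine algebra over $\Q(q)$, without degree operator. It has generators $E_i,F_i,K_i^{\pm1}$, and $q_i=q^{(\alpha_i,\alpha_i)/2}$, where short roots have squared length $2$. Put $\A=\Q[q,q^{-1}]$, and let $U_\A$ be the form with divided powers. Crystal lattices are taken at $q=0$.

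\subsection{Lusztig data}

Fix a cominuscule node $j$ and put $J=I\setminus\{j\}$. The root $\alpha_j$ is long, $\omega_j(\theta^\vee)=1$, and the longest element $w_J$ of the Levi Weyl group sends $\alpha_j$ to $\theta$. Choose a reduced word for $w_0$ which begins with one for $w_Jw_0$. In the associated convex order $\beta_1,\beta_2,\ldots$ of the positive roots, the roots involving $\alpha_j$ come first. Let $d$ be their number.

We have $\beta_d=\theta$. Indeed, if $\beta\neq\theta$ involves $\alpha_j$, then $\beta+\alpha_i$ is a root for some $i\in J$, and convexity places this root after $\beta$.

Let $F^{(\mathbf t)}=F_{\beta_1}^{(t_1)}F_{\beta_2}^{(t_2)}\cdots$ be the PBW basis of $U_q^-(\g)$. The canonical basis element with Lusztig datum $\mathbf t$ satisfies
\begin{equation}\label{tri}
b(\mathbf t)\in F^{(\mathbf t)}+\sum_{\mathbf t'}q\Z[q]\,F^{(\mathbf t')},
\end{equation}
where $\mathbf t'$ exceeds $\mathbf t$ at the last position where the two differ. See \cite{Lu} and \cite[Section 4]{Ki}; the versions with the first and last positions are exchanged by the antiautomorphism of \cite[Proposition 3.3]{BZ}.

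Let $s\geq1$, let $W$ be the simple $U_q(\g)$-module of highest weight $s\omega_j$, and let $u$ be a highest weight vector. Put $G(\mathbf t)=b(\mathbf t)u$. The $F_i$ with $i\in J$ kill $u$, so $F^{(\mathbf t)}u$ and $G(\mathbf t)$ vanish unless $t_k=0$ for all $k>d$. We therefore regard
\[
\B^{j,s}=\{\mathbf t\mid G(\mathbf t)\neq0\}
\]
as a subset of $\Z_{\geq0}^d$, and we write $\mathbf e=(0,\ldots,0,1)$. The $G(\mathbf t)$ with $\mathbf t\in\B^{j,s}$ form the canonical basis of $W$. They are fixed by the bar involution, and they span the form $W_\A$ and the crystal lattice $L$.

The module $W$ has a symmetric bilinear form with $(u,u)=1$ and
\begin{equation}\label{form}
(E_iv,v')=(v,q_i^{-1}K_i^{-1}F_iv')
\end{equation}
for $i\in I$. The lattice $L$ consists of the vectors whose norm $(v,v)$ is regular at $q=0$, and $\B^{j,s}$ is an orthonormal basis of $L/qL$, see \cite{K91}. If $v$ is the top or bottom vector of an $i$-string with $m+1$ elements, then applying the $a$-th divided power along the string multiplies its norm by
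\begin{equation}\label{norm}
q_i^{a(m-a)}\begin{bmatrix}m\\ a\end{bmatrix}_i\in1+q\Z[q],\qquad 0\leq a\leq m.
\end{equation}

\subsection{Good modules}

Following \cite{K02}, a finite dimensional $U$-module is \emph{good} if it has a bar involution, a crystal basis and a global basis, and its crystal is simple. Simplicity means that the weights of the extremal elements form one Weyl group orbit, and that each of these weights occurs only once in the crystal.

Because $j$ is cominuscule, the action of $U_q(\g)$ on $W$ extends to $U$ \cite{Ch}. This is the Kirillov--Reshetikhin module. Its crystal goes back to \cite{KKM}, and the description of the $0$-arrows below appears in \cite{Kw,Ja,JS}. The realization of $E_0$ by a root vector is used in \cite{JKP}. We need the statement for the global basis, so we give a proof.

\begin{proposition}\label{good}
After rescaling $E_0$ and $F_0$ inversely, $W$ is a good $U$-module whose global basis is its canonical basis. Moreover $\varphi_0(\mathbf t)=t_d$, and $\tilde f_0\mathbf t=\mathbf t-\mathbf e$ when $t_d>0$.
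\end{proposition}

\begin{proof}
\emph{The operator $E_0$.} The weight $s\omega_j-\theta$ is conjugate under $w_J$ to $s\omega_j-\alpha_j$. Its weight space is therefore the line spanned by $F_\theta u=G(\mathbf e)$. Since $s\omega_j(\alpha_0^\vee)=-s<0$, we have $E_0u\neq0$, and we rescale so that $E_0u=F_\theta u$. The operator $E_0$ commutes with $U_q^-(\g)$, so $E_0Yu=YF_\theta u$ for all $Y\in U_q^-(\g)$. As $\beta_d=\theta$, we obtain for $\mathbf t\in\Z_{\geq0}^d$
\begin{equation}\label{E0}
E_0^{(a)}F^{(\mathbf t)}u=\begin{bmatrix}t_d+a\\ a\end{bmatrix}_0F^{(\mathbf t+a\mathbf e)}u.
\end{equation}
Thus $E_0^{(a)}$ preserves $W_\A$. It commutes with the bar involution because $F_\theta u$ is bar invariant. By \eqref{tri} and \eqref{E0},
\[
W^a:=E_0^aW=\Span\{G(\mathbf t)\mid t_d\geq a\}.
\]
Suppose $t_d=0$. The vector $E_0^{(a)}G(\mathbf t)$ is bar invariant and lies in $W_\A$. By the same two formulas it is congruent to $G(\mathbf t+a\mathbf e)$ modulo $qL+W^{a+1}$. A bar invariant Laurent polynomial which vanishes at $q=0$ is zero, so
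\begin{equation}\label{cong}
E_0^{(a)}G(\mathbf t)\equiv G(\mathbf t+a\mathbf e)\pmod{W^{a+1}}.
\end{equation}

\emph{The form.} Define $F_0'$ by requiring \eqref{form} for $i=0$, with $F_0'$ in place of $F_0$. Taking adjoints in $[E_0,F_i]=0$ gives $[F_0',E_i]=0$ for $i\in I$. Both $F_0$ and $F_0'$ are therefore determined by their values on the lowest canonical basis vector $u^-$. This vector has weight $-s\omega_{j^*}$ with $j^*$ cominuscule, so both values lie in the same one dimensional weight space. As $F_0u^-\neq0$, we get $F_0'=cF_0$ for a scalar $c$, and then
\[
(E_0u,E_0u)=c\,q_0^{s-1}[s]_0.
\]
On the other hand, $F_\theta u$ is obtained from the $J$-highest vector $F_ju$ by running through full strings along a reduced word for $w_J$. By \eqref{norm} its norm is $(F_ju,F_ju)=q_j^{s-1}[s]_j$. Since $\alpha_j$ is long, $q_j=q_0$ and $c=1$. Hence \eqref{form} and \eqref{norm} hold for all $i\in\hat I$.

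\emph{The operator $F_0$.} Exchange the roles of the $E_i$ and the $F_i$, of $u$ and $u^-$, and of $j$ and $j^*$. This gives a root vector $E_\theta\in U_q^+(\g)$. The vectors $F_0u^-$ and $E_\theta u^-$ are proportional and have the same norm, so $F_0u^-=\pm E_\theta u^-$. The first step of the proof now shows that $F_0^{(a)}$ preserves $W_\A$ and commutes with the bar involution.

\emph{The crystal.} The decomposition of $W$ into the spaces $W_a=E_0^{(a)}\ker F_0$ is orthogonal, and $W^a=\bigoplus_{a'\geq a}W_{a'}$. The norm of a nonzero vector has positive lowest coefficient, so $L=\bigoplus_a(L\cap W_a)$. By \eqref{norm}, $L$ is stable under $\tilde e_0$ and $\tilde f_0$.

In $L/qL$, the image of $L\cap W_a$ is the orthogonal complement of the image of $L\cap W^{a+1}$ inside that of $L\cap W^a$. It is therefore spanned by the $\mathbf t\in\B^{j,s}$ with $t_d=a$. Taking $W_a$-components in \eqref{cong} shows, for $t_d=0$, that $\tilde e_0^a\mathbf t$ equals $\mathbf t+a\mathbf e$ when this point lies in $\B^{j,s}$, and is zero otherwise. Equation \eqref{cong} also shows that every element of $\B^{j,s}$ arises in this way. So $(L,\B^{j,s})$ is a crystal basis for $U$, with the stated $0$-arrows, and the $G(\mathbf t)$ form its global basis.

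Finally, an extremal element is conjugate under the finite Weyl group to one of dominant weight. That element is killed by all $\tilde e_i$ with $i\in I$, so it is $u$. Thus the crystal is simple.
\end{proof}

\subsection{Tensor products at distinct points}

For a good module $W$, let $W[\zeta^{\pm1}]$ be its affinization, on which $E_0$ and $F_0$ carry the extra factors $\zeta$ and $\zeta^{-1}$. We use the following theorem of Kashiwara \cite[Sections 6 and 8]{K02}.

\begin{theorem}\label{kashiwara}
Let $W_1,\ldots,W_n$ be good modules with dominant extremal global basis vectors $u_k$. The submodule
\[
U_\A[\zeta_1^{\pm1},\ldots,\zeta_n^{\pm1}]\,(u_1\otimes\cdots\otimes u_n)\subset\bigotimes_kW_k[\zeta_k^{\pm1}]
\]
has a global $\A$-basis $\{G(b)\}$ indexed by the whole tensor product of the affinized crystals. It satisfies $G(\zeta_kb)=\zeta_kG(b)$ and, for $i\in\hat I$,
\begin{equation}\label{lower}
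F_iG(b)\in[\ve_i(b)+1]_i\,G(\tilde f_ib)+\sum_{\ve_i(b')>\ve_i(b)+1}\A\,G(b').
\end{equation}
\end{theorem}

For $\vec s\in\Z_{\geq0}^n$ let $M_{\vec s}=\bigotimes_kV(s_k\omega_{j_k})$, with $\g[t,t^{-1}]$ acting on the $k$-th factor by evaluation at $z_k$. Put $S_{\vec s}=M_{\vec s}^*$. Then $S=\bigoplus S_{\vec s}$ is the total coordinate ring of $X$, and each $f_i$ acts on it as a locally nilpotent derivation. For $\xi\neq0$ define
\[
d_i(\xi)=\max\{a\mid f_i^a\xi\neq0\},\qquad i\in\hat I.
\]
Since $S$ is a domain, $d_i(\xi\xi')=d_i(\xi)+d_i(\xi')$. Let $\B_{\vec s}=\B^{j_1,s_1}\otimes\cdots\otimes\B^{j_n,s_n}$, where $\B^{j,0}$ is the trivial crystal.

\begin{proposition}\label{perfect}
For distinct $z_1,\ldots,z_n\in\C^*$, the space $S_{\vec s}$ has a basis $\{\xi_b\}_{b\in\B_{\vec s}}$, with $\xi_b$ of weight $-\wt(b)$, which has the following property. Let $i\in\hat I$, let $\xi=\sum c_b\xi_b$ be nonzero, and put $a=\max\{\ve_i(b)\mid c_b\neq0\}$. Then
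\begin{equation}\label{top}
d_i(\xi)=a,\qquad f_i^{a}\xi=\sum_{\ve_i(b)=a}c_b\,\gamma_{i,b}\,\xi_{\tilde e_i^ab},
\end{equation}
where the $\gamma_{i,b}$ are nonzero constants.
\end{proposition}

\begin{proof}
Omit the factors with $s_k=0$. At $q=1$ the module $W_k$ of Proposition \ref{good} becomes a loop algebra module which is simple over $\g$. It is therefore the evaluation module at some point $y_k\in\C^*$. Setting $q=1$ and $\zeta_k=z_k/y_k$ maps the module of Theorem \ref{kashiwara} to $M_{\vec s}$, and its image spans a nonzero submodule.

The points are distinct, so $\g[t,t^{-1}]$ surjects onto $\g^{\oplus n}$ and $M_{\vec s}$ is simple. Hence the images of the $G(b)$ span $M_{\vec s}$. Up to nonzero scalars they are indexed by $\B_{\vec s}$, which has $\dim M_{\vec s}$ elements. They therefore form a basis. Let $\{\xi_b\}$ be the dual basis. Transposing \eqref{lower} gives
\[
f_i\xi_b\in\C^*\xi_{\tilde e_ib}+\Span\{\xi_{b'}\mid\ve_i(b')<\ve_i(b)-1\},
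\]
and $f_i\xi_b=0$ if $\ve_i(b)=0$. Iterating proves \eqref{top}.
\end{proof}

\section{Conformal blocks and the cominuscule $K$-Pieri rule}\label{blocks}

We record a pair $(\lambda,K)$ by its affine labels $\Lambda\in\Z^{\hat I}$, where $\Lambda_i=\lambda(\alpha_i^\vee)$ for $i\in I$ and $\Lambda_0=K-\lambda(\theta^\vee)$. Let $\Lambda'$ be the labels of $(\nu^*,K)$. For vector spaces, the next statement is a form of the depth rule; compare \cite{KMSW,FF}.

\begin{proposition}\label{rees}
There is an isomorphism of algebras
\[
V_{\vec z}\cong\bigoplus_{\Lambda\in\Z_{\geq0}^{\hat I}}\{\xi\in S\mid f_i^{\Lambda_i+1}\xi=0\text{ for all }i\in\hat I\}\,x^\Lambda\ \subset\ S[x_0,\ldots,x_r].
\]
It identifies $V_{\vec z}(\lambda,\vec s,\nu,K)$ with the part where $\xi\in S_{\vec s}$ has weight $\lambda-\nu^*$.
\end{proposition}

\begin{proof}
Let $H$ be the integrable module of highest weight $\Lambda$, placed at $0$. Let $H^-$ be the integrable module of lowest weight $-\Lambda'$, placed at $\infty$. Call their generators $v$ and $v^-$. By \cite{LS} and \cite[Proposition 2.3]{Be}, the space $V_{\vec z}(\lambda,\vec s,\nu,K)$ vanishes unless all weights are dominant of level at most $K$. In that case it is the space of $\g[t,t^{-1}]$-invariant linear forms $\phi$ on $H\otimes H^-\otimes M_{\vec s}$.

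This description remains correct if some $s_k>K$, because then there is no nonzero invariant form. To see this, let $e_\theta(w)=\sum_l(e_\theta\otimes t^l)w^{-l-1}$. By invariance,
\[
\prod_{a=1}^{K+1}\prod_{l=1}^n(w_a-z_l)\cdot\phi\big(e_\theta(w_1)\cdots e_\theta(w_{K+1})h\otimes h^-\otimes m\big)
\]
is a Laurent polynomial in the $w_a$. It vanishes on the diagonal, since $e_\theta(w)^{K+1}=0$ on $H$. Its value at $(z_k,\ldots,z_k)$ is a nonzero multiple of $\phi(h\otimes h^-\otimes m')$, where $m'$ is obtained by applying $e_\theta^{K+1}$ to the $k$-th factor of $m$. The vectors of $V(s_k\omega_{j_k})$ on which $\phi$ vanishes for all other arguments thus form a nonzero $\g$-submodule, and so $\phi=0$.

An invariant form is the same as a module map $H\otimes H^-\to S_{\vec s}$. The tensor product of a Verma module with an opposite Verma module is induced from the Cartan subalgebra. Passing to integrable quotients, $H\otimes H^-$ is generated by the weight vector $v\otimes v^-$, subject to the relations $f_i^{\Lambda_i+1}=0$ and $e_i^{\Lambda'_i+1}=0$ on this vector. For a vector of weight $\lambda-\nu^*$ in a finite dimensional module, these two relations are equivalent by $sl_2$ theory. So $\phi\mapsto\xi=\phi(v\otimes v^-\otimes\,\cdot\,)$ gives the stated identification. Every nonzero weight vector $\xi$ on the right hand side is accounted for, since $sl_2$ theory also forces the corresponding labels $\Lambda'_i$ to be nonnegative.

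Geometrically, $\phi\mapsto\xi$ is restriction to the open substack where the bundle is trivial and the flags at $0$ and $\infty$ are opposite. This substack is the quotient of $X$ by the maximal torus. Restriction respects products of sections.
\end{proof}

Propositions \ref{perfect} and \ref{rees} together show that
\begin{equation}\label{basis}
\{\xi_bx^\Lambda\mid\vec s\in\Z_{\geq0}^n,\ b\in\B_{\vec s},\ \ve_i(b)\leq\Lambda_i\text{ for all }i\in\hat I\}
\end{equation}
is a basis of $V_{\vec z}$. The index set consists of the level-restricted paths, whose enumeration is studied in \cite{SS}. For $n=1$ the basis has a very concrete form.

\begin{theorem}\label{kpieri}
Let $j$ be cominuscule, and let $\lambda,\nu$ be dominant of level at most $K$. The space $V_{0,3}(\lambda,s\omega_j,\nu,K)$ has a basis consisting of the dual canonical basis vectors of $V(s\omega_j)^*$ whose Lusztig data $\mathbf t\in\B^{j,s}$ satisfy:
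\begin{enumerate}
\item $\sum_kt_k\beta_k=\lambda+s\omega_j-\nu^*$,
\item $\ve_i(\mathbf t)\leq\lambda(\alpha_i^\vee)$ for $i\in I$,
\item $t_d\leq K-\nu(\theta^\vee)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For one factor, the global basis is that of Proposition \ref{good}. Given (1), the condition $\ve_0(\mathbf t)\leq\Lambda_0$ is equivalent to $\varphi_0(\mathbf t)\leq\Lambda_0'$, which is (3).
\end{proof}

The $\mathbf t\in\B^{j,s}$ satisfying (1) and (2) are the lattice points of the explicit polytope of \cite[Theorem 2.2]{BZ}. For $\mathrm{SL}_m$ and $j=1$, the coordinate $t_d$ counts the boxes added to the last row of $\lambda$. Condition (3) then says that the first row of the enlarged diagram has length at most $K$, which is the $K$-Pieri rule used in \cite{M2}.

\section{Structure of $V_{\vec z}$}\label{strings}

\subsection{Strings along a translation}

Let $\eta=\sum_k\omega_{j_k}^\vee$, and let $\tau$ be the element of the extended affine Weyl group which sends $\alpha+l\delta$ to $\alpha+(l-\alpha(\eta))\delta$. The positive roots made negative by $\tau$ are
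\begin{equation}\label{inv}
\alpha+l\delta,\qquad\alpha>0,\quad0\leq l<\alpha(\eta).
\end{equation}
There are $N$ of them, since each $\alpha(\omega_{j_k}^\vee)$ is $0$ or $1$. Fix a reduced expression $\tau=\pi r_{i_1}\cdots r_{i_N}$, where $\pi$ has length zero and the $r_i$ are the simple reflections.

For nonzero $\xi\in S_{\vec s}$ put $\xi^0=\xi$, and define recursively
\[
a_k=d_{i_k}(\xi^{k-1}),\qquad\xi^k=\frac{1}{a_k!}f_{i_k}^{a_k}\xi^{k-1}.
\]
We call $\mathbf a(\xi)=(a_1,\ldots,a_N)$ the \emph{string} of $\xi$, and $\xi^N$ its \emph{top}. By the Leibniz rule, strings add and tops multiply under products. Let $u_{\vec s}$ be the tensor product of the highest weight vectors, and use the same symbol for its element of $\B_{\vec s}$. Let $p_{\vec s}\in S_{\vec s}$ be the coefficient of $u_{\vec s}$, so that $p_{\vec s}\,p_{\vec s\,'}=p_{\vec s+\vec s\,'}$.

\begin{lemma}\label{leaves}
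The top of every nonzero $\xi\in S_{\vec s}$ is a nonzero multiple of $p_{\vec s}$.
\end{lemma}

\begin{proof}
Put $w_k=r_{i_1}\cdots r_{i_k}$. Let $\mathfrak a_k\subset\g[t,t^{-1}]$ be the sum of the root spaces of the roots $-\beta$ with $\beta>0$ and $w_k\beta<0$. We show by induction that $\mathfrak a_k$ kills $\xi^k$.

Write $i=i_k$, so that $w_{k-1}\alpha_i>0$. If $\beta$ is inverted by $w_{k-1}$ and $\beta-\alpha_i$ is a root, then $\beta-\alpha_i$ is positive and is also inverted. So $\mathfrak a_{k-1}$ is stable under $\mathrm{ad}\,e_i$, and hence under the upper Borel subgroup of the $\mathrm{SL}_2$ attached to $i$. In the Grassmannian of the finite dimensional $\mathrm{SL}_2$-module which it generates, we therefore have
\[
\lim_{c\to\infty}\exp(c\,\mathrm{ad}\,f_i)\,\mathfrak a_{k-1}=r_i\mathfrak a_{k-1}.
\]
We also have $\lim_{c\to\infty}c^{-a_k}\exp(cf_i)\xi^{k-1}=\xi^k$. It follows that $r_i\mathfrak a_{k-1}$ kills $\xi^k$. So does $f_i$, and $\mathfrak a_k=r_i\mathfrak a_{k-1}\oplus\C f_i$.

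By \eqref{inv}, $\mathfrak a_N$ is spanned by the $f_\alpha\otimes t^{-l}$ with $0\leq l<\alpha(\eta)$. Consider the tangent space of $X$ at its base point. Its part of weight $-\alpha$ has one coordinate for each of the $\alpha(\eta)$ indices $k$ with $\alpha(\omega_{j_k}^\vee)=1$. In these coordinates $f_\alpha\otimes t^{-l}$ is the vector $(z_k^{-l})_k$. The Vandermonde determinant is nonzero, so $\mathfrak a_N$ spans the tangent space at the base point, and hence on a dense open set.

Both $\xi^N$ and $p_{\vec s}$ are killed by $\mathfrak a_N$. Their ratio is a rational function on $X$ with zero differential, so it is constant.
\end{proof}

By \eqref{top}, $\mathbf a(\xi_b)$ is the string $\mathbf a(b)$ obtained by applying $\tilde e_{i_1},\ldots,\tilde e_{i_N}$ to $b$ in turn, each as often as possible. In particular it does not depend on $\vec z$. By Lemma \ref{leaves} this process ends at $u_{\vec s}$, so
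\[
b=\tilde f_{i_1}^{a_1}\cdots\tilde f_{i_N}^{a_N}u_{\vec s}.
\]
Thus distinct elements of $\B_{\vec s}$ have distinct strings. Rescale each $\xi_b$ so that its top is $p_{\vec s}$. Define
\[
\Sigma=\{(\vec s,\mathbf a(b),\Lambda)\mid b\in\B_{\vec s},\ \ve_i(b)\leq\Lambda_i\text{ for all }i\in\hat I\}\subset\Z^{n+N+r+1},
\]
and put $\Theta_\sigma=\xi_bx^\Lambda$ for $\sigma=(\vec s,\mathbf a(b),\Lambda)$. The degree of $\Theta_\sigma$ is linear in $\sigma$: the labels $\Lambda$ determine $\lambda$ and $K$, and
\[
\nu^*=\lambda+\sum_ks_k\omega_{j_k}-\sum_ka_k\alpha_{i_k},\qquad\alpha_0=-\theta.
\]

\begin{proposition}\label{product}
The basis $\{\Theta_\sigma\}$ satisfies the product formula of Theorem \ref{main}(2). In particular $\Sigma$ is a semigroup.
\end{proposition}

\begin{proof}
Let $\xi=\sum c_b\xi_b$ be nonzero, and let $b$ be the element of its support with lexicographically largest string. Applying \eqref{top} $N$ times shows that $\xi$ has string $\mathbf a(b)$ and top $c_bp_{\vec s}$. Apply this to the expansion of $\Theta_\sigma\Theta_\tau$ in the basis \eqref{basis}. Strings add, so the largest term is $\Theta_{\sigma+\tau}$. Tops multiply, so its coefficient is $1$.
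\end{proof}

\subsection{Convexity}

\begin{proposition}\label{polyhedral}
The semigroup $\Sigma$ is the set of all lattice points of a convex rational polyhedral cone $\cone$.
\end{proposition}

\begin{proof}
Describe an element $b\in\B_{\vec s}$ by $\vec s$ and the Lusztig data of its factors. We claim that $\ve_i(b)$ and $\varphi_i(b)$ are given by piecewise linear functions of these data. We also claim that, for $0\leq a\leq\varphi_i(b)$, the element $\tilde f_i^ab$ is given by a piecewise linear map of these data and $a$.

Consider a single factor. The weight is linear, and it determines $\varphi_i-\ve_i$. For $i\in I$, pass to a reduced word for $w_0$ beginning with $i$. This is a piecewise linear change of Lusztig data. After it, $\ve_i$ is the first coordinate and $\tilde f_i^a$ adds $a$ to that coordinate \cite{Lu,BZ}. For $i=0$ both claims follow from Proposition \ref{good}. They extend to several factors by the tensor product rule:
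\begin{gather*}
\ve_i(b\otimes b')=\ve_i(b)+\max\{0,\ve_i(b')-\varphi_i(b)\},\\
\tilde f_i^a(b\otimes b')=\tilde f_i^{c}b\otimes\tilde f_i^{a-c}b',\qquad c=\min\{a,\max\{0,\varphi_i(b)-\ve_i(b')\}\}.
\end{gather*}

Fix such formulas, and read them on all real points. Given $(\vec s,\mathbf a,\Lambda)$, put $b_N=u_{\vec s}$ and $b_{k-1}=\tilde f_{i_k}^{a_k}b_k$. Let $\cone$ be the set defined by
\begin{equation}\label{coneeq}
\vec s\geq0,\qquad\ve_{i_k}(b_k)=0,\qquad0\leq a_k\leq\varphi_{i_k}(b_k),\qquad\ve_i(b_0)\leq\Lambda_i,
\end{equation}
for $1\leq k\leq N$ and $i\in\hat I$. At an integer point of $\cone$, descending induction on $k$ shows that each $b_k$ lies in $\B_{\vec s}$, and $\mathbf a$ is then the string of $b_0$. Conversely, every element of $\Sigma$ satisfies \eqref{coneeq}. So $\Sigma$ is the set of lattice points of $\cone$, and Proposition \ref{product} allows us to apply Lemma \ref{convex}.
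\end{proof}

\subsection{The Gorenstein property}

\begin{lemma}\label{ufd}
The algebra $V_{\vec z}$ is factorial.
\end{lemma}

\begin{proof}
The ring $S$ is the ring of invariants of $\prod_k[P_k,P_k]$ in the factorial ring $\C[G^n]$. This group is connected and has no nontrivial characters, so $S$ is factorial. For each $i\in\hat I$, the formula
\[
v_i\Big(\sum_\Lambda\xi_\Lambda x^\Lambda\Big)=\min_{\xi_\Lambda\neq0}\big(\Lambda_i-d_i(\xi_\Lambda)\big)
\]
defines a valuation on $S[x_0^{\pm1},\ldots,x_r^{\pm1}]$. By Proposition \ref{rees}, $V_{\vec z}$ is the subring where all the $v_i$ are nonnegative. Its prime ideal $\{v_i>0\}$ is generated by $x_i$. Inverting the prime elements $x_i$ gives the factorial ring $S[x_0^{\pm1},\ldots,x_r^{\pm1}]$. Since $V_{\vec z}$ is Noetherian by Propositions \ref{degen}, \ref{product} and \ref{polyhedral}, Nagata's criterion applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
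Part (1) follows from \eqref{basis} and Proposition \ref{polyhedral}. The level is a positive grading, because the weights of a nonzero conformal block lie in the level $K$ alcove. Parts (2) and (3) now follow from Proposition \ref{product}, Lemma \ref{ufd} and Proposition \ref{degen}.

Enlarging the parabolic subgroups at $0$ and $\infty$ selects the subalgebra on which some of the labels $\lambda(\alpha_i^\vee)$ and $\nu(\alpha_i^\vee)$ vanish. These labels are nonnegative linear functions on $\cone$, so the subalgebra is spanned by the $\Theta_\sigma$ on a face. It contains every divisor of each of its nonzero elements, so it is again factorial. Proposition \ref{degen} applies to it as well.
\end{proof}

\begin{example}
Take $G=\mathrm{SL}_2$ and $n=2$, so that there are four marked points and $(i_1,i_2)=(0,1)$. An element of $\B^{1,s}$ is an integer $t\in[0,s]$, with $\ve_1=\varphi_0=t$ and $\varphi_1=\ve_0=s-t$. The conditions \eqref{coneeq} become
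\begin{gather*}
\max\{s_1,s_2\}\leq a_2\leq s_1+s_2,\qquad0\leq a_1\leq2a_2-s_1-s_2,\qquad a_1\leq\Lambda_0,\\
\max\{s_1-a_1,\ s_2-a_1,\ a_2-2a_1,\ s_1+s_2-a_2\}\leq\Lambda_1.
\end{gather*}
There are eight lattice points of level $\Lambda_0+\Lambda_1=1$, one for each even subset of the marked points. The point $(s_1,s_2,a_1,a_2,\Lambda_0,\Lambda_1)=(2,2,1,3,2,2)$ satisfies each of the ten linear inequalities with a margin of exactly $1$. It therefore generates the interior of $\Sigma$, and its degree is the anticanonical class. The same cone serves for every value of the cross ratio $z_1/z_2$.
\end{example}

\begin{remark}
Some restriction on the weights at the points $z_k$ is needed in Proposition \ref{perfect}. In the adjoint representation of $\mathrm{SL}_3$, the kernels of $f_0,f_1,f_2$ cut out three distinct lines in the two dimensional zero weight space. No basis is adapted to all three. This is the phenomenon which leads to the different construction of \cite{Fei} for three arbitrary weights in type $A$.
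\end{remark}

\end{document}
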